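\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[theo]{Definitions}
\newtheorem{rema}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\wdt}{\mathrm{wd}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cor}{\mathrm{cor}}

\title{\bf The Murnaghan-Nakayama rule for $K$-$k$-Schur functions in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $K$-$k$-Schur functions and the closed $K$-$k$-Schur functions are the two Schubert bases of the $K$-homology of the affine Grassmannian of type $A$. For $1\le r\le k$, we find in closed form every coefficient in the product of the power sum $p_r$ with an element of either basis. Each off-diagonal coefficient is zero or a single signed binomial coefficient, apart from an explicit family of cyclic shapes that occurs only for $r=k$. For $r>k$ the product leaves the span of these bases, and we give a rule, valid for all $r$, for the $K$-$k$-Schur expansion of its projection. We also remove two hypotheses from Nguyen's generalized Murnaghan-Nakayama rule and correct its application to $K$-$k$-Schur functions. The rules of Bandlow, Schilling and Zabrocki and of Hiep and Thuy are the top-degree part and the large $k$ limit of ours.
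\end{abstract}

\section{Introduction}
The Murnaghan-Nakayama rule expands the product $p_rs_\lambda$ of a power sum and a Schur function. There is one term for each connected ribbon of size $r$ that can be attached to $\lambda$, and its sign is given by the height of the ribbon \cite{Mac}. Applied repeatedly, the rule produces the character table of the symmetric group. Versions of it are known for noncommutative Schur functions \cite{FG}, cylindric Schur functions \cite{KoP,AK}, Grothendieck polynomials \cite{NHST}, and Hopf dual pairs \cite{JL}.

The $k$-Schur functions $s^{(k)}_\lambda$ are a basis of $\Lambda_{(k)}=\ZZ[h_1,\dots,h_k]$. They are determined by a Pieri rule \cite{LM07}, and they are the Schubert basis of the homology of the affine Grassmannian of $SL_{k+1}$ \cite{Lam08}. Bandlow, Schilling and Zabrocki \cite{BSZ} proved a Murnaghan-Nakayama rule for them in which all coefficients are $0$ or $\pm1$.

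In $K$-homology there are two Schubert bases: the $K$-$k$-Schur functions $g^{(k)}_\lambda$ \cite{LSS,Mo,BMS}, and their sums $\widetilde g^{(k)}_\lambda$ over Bruhat intervals, called closed $K$-$k$-Schur functions \cite{Ta,IIN}. Nguyen \cite[Theorem 8.1]{Ng} gave a Murnaghan-Nakayama rule for families of functions that obey a row and a column Pieri rule. Its coefficients are weighted alternating counts of words. He applied it to $g^{(k)}_\lambda$ and proposed $\widetilde g^{(k)}_\lambda$ as a further case. A closed formula has been available only for large $k$, where $g^{(k)}_\lambda$ is the dual stable Grothendieck function. It is due to Hiep and Thuy \cite{HT}, and Kundu and Pattanayak \cite{KP} extended it to a two-parameter deformation.

In this paper we obtain a closed formula for every $k$ and for both bases (Theorem \ref{MN}). Index the functions by $(k+1)$-cores, and let $r\le k$. If $\pi/\kappa$ is what we call a $K$-ribbon, the coefficient of $g_\pi$ in $p_rg_\kappa$ is
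\[
\pm\binom{r-d-o+m}{r-d-o+1},
\]
where the sign and the integers $d,o,m$ are read directly from $\kappa$ and $\pi$. The only other off-diagonal terms come from cyclic shapes, called necklaces, when $r=k$. Two features are invisible for large $k$: the sign is not determined by the height, and necklaces have coefficients of a different form (Example \ref{ex2}). The range $r\le k$ is the whole range in which $p_rg_\kappa$ lies in $\Lambda_{(k)}$. For arbitrary $r$ we expand the projection of $p_rg_\kappa$ to $\Lambda_{(k)}$ (Theorem \ref{allr}). The binomial formula persists when $\pi/\kappa$ misses two consecutive residues. For the remaining shapes our answer is a signed sum and not a closed formula, and Proposition \ref{limit} shows that the binomial rule does fail there.

We also prove a general rule that needs only the row Pieri rule (Theorem \ref{general}). This weakening matters, because the $K$-$k$-Schur functions do not satisfy the column rule assumed in \cite{Ng} when $e_r$ is the elementary symmetric function. The formulas stated for them in \cite{Ng} therefore compute a different product, already for $r=3$ (Remark \ref{correction}).

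The proofs go as follows. Theorem \ref{general} adapts the hook words of Fomin and Greene \cite{FG}, as \cite{BSZ,Ng} did. The other results come from a product formula for every matrix entry of a row Pieri operator times a column Pieri operator (Theorem \ref{product}). To prove it, we encode a core by a periodic sequence and write the two operators as two rows of a colored vertex model on a cylinder; see \cite{BS} for colored models of Grothendieck polynomials. Power sums then arise from a logarithmic derivative, like the connected operators of the exclusion process \cite{GM}. The plan of factoring the product of two Pieri rules and differentiating the one factor that vanishes is that of the first proof in \cite{HT}. Their factorization runs over the rows of a partition, and ours runs over residues.

Some questions remain. We do not treat the closed basis for $r>k$. It would also be interesting to have a torus-equivariant version, for which the Pieri rules of \cite{Br} are a natural starting point.

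Sections \ref{cores} and \ref{ribbons} introduce levels, weak ribbons and their statistics. Section \ref{hecke} recalls the two bases and the operators acting on them. Section \ref{gen} contains the general rule and Section \ref{prod} the product formula. Sections \ref{MNK} and \ref{large} give the rules for $r\le k$ and for all $r$. Section \ref{special} recovers the known special cases.

\section{\texorpdfstring{$(k+1)$}{(k+1)}-cores and levels}\label{cores}
\begin{Defi}
Fix $k\ge1$, and put $n=k+1$ and $I=\ZZ/n\ZZ$. We write $\ind_P$ for $1$ if $P$ holds and $0$ otherwise. The cell in row $a$ and column $b$ of a Young diagram has \emph{content} $b-a$, and its \emph{residue} is the content modulo $n$. A \emph{core} is a partition with no hook of length $n$.

For a partition $\kappa$, let $M(\kappa)=\{\kappa_a-a+1: a\ge1\}$. Adding a cell of content $j$ replaces $j$ by $j+1$ in this set, and $\kappa$ is a core if and only if $M(\kappa)-n\subseteq M(\kappa)$. The \emph{levels} of a core $\kappa$ are
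\[
c_i=\max\{v\in\ZZ: i+nv\in M(\kappa)\}\qquad(i\in\ZZ).
\]
Thus $i+nv\in M(\kappa)$ if and only if $v\le c_i$. We have $c_{i+n}=c_i-1$, and we call any integer sequence with this property \emph{periodic}.

The addable cells of residue $i$ have the contents $i+nv$ with $c_{i+1}<v\le c_i$. The removable ones have the contents $i+nv$ with $c_i<v\le c_{i+1}$. The generator $s_i$ of the affine symmetric group acts on cores by exchanging $c_j$ and $c_{j+1}$ for all $j\equiv i \pmod n$. If $c_i>c_{i+1}$, we call $\kappa\to s_i\kappa$ an \emph{addition}. We write $\kappa\preceq\pi$ if $\pi$ is reached from $\kappa$ by additions. This is the \emph{weak order}.

By \cite{LM05}, cores are in bijection with affine Grassmannian permutations and with $k$-bounded partitions. The $k$-bounded partition $\mathfrak p(\kappa)$ counts, in each row of $\kappa$, the cells of hook length at most $k$. An addition increases $\ell(\kappa)=|\mathfrak p(\kappa)|$ by one.
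\end{Defi}

From now on, $c$ and $c'$ denote the levels of cores $\kappa$ and $\pi$. If $\kappa\subseteq\pi$, let $\delta_i(v)$ be the number of cells of $\pi/\kappa$ of content $i+nv$. Counting the elements of $M(\kappa)$ that enter and leave the position $i+nv$ as these cells are added, we get
\begin{equation}\label{flux}
\delta_i(v)-\delta_{i-1}(v)=\ind_{v\le c_i}-\ind_{v\le c'_i}.
\end{equation}
The shape $\pi/\kappa$ has no $2\times2$ square if and only if $\delta_i(v)\le1$ for all $i,v$.

\section{Weak ribbons}\label{ribbons}
\begin{Defi}
We call $\pi/\kappa$ a \emph{weak ribbon} if $\kappa\preceq\pi$ and $\pi/\kappa$ has no $2\times2$ square. It may be empty or disconnected. Let $S$ be the set of integers whose residue occurs in $\pi/\kappa$. An integer $i$ is
\begin{itemize}
\item \emph{fixed} if $i-1,i\notin S$, and \emph{inner} if $i-1,i\in S$;
\item an \emph{opening} if $i-1\notin S$ and $i\in S$, and a \emph{closing} if $i-1\in S$ and $i\notin S$.
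\end{itemize}
\end{Defi}

\begin{lemm}\label{structure}
Let $\pi/\kappa$ be a weak ribbon. For each $i\in S$ there are integers $x_i<y_i$ with $\delta_i(v)=\ind_{x_i<v\le y_i}$. If $i$ is fixed, then $c_i=c'_i$. If $i$ is an opening, then $(x_i,y_i)=(c'_i,c_i)$. If $i$ is a closing, then $(x_{i-1},y_{i-1})=(c_i,c'_i)$. If $i$ is inner, it has exactly one of the following types:
\begin{itemize}
\item[\textup{(h)}] $c_i=x_{i-1}$, $c'_i=x_i$ and $y_{i-1}=y_i$;
\item[\textup{(v)}] $c_i=y_i$, $c'_i=y_{i-1}$ and $x_{i-1}=x_i$;
\item[\textup{(b)}] $x_{i-1}=x_i<c_i=c'_i<y_{i-1}=y_i$.
\end{itemize}
\end{lemm}
\begin{proof}
Choose a sequence of additions from $\kappa$ to $\pi$, and follow the entries of $c$ as they move. If two entries end in reversed order, then the one that started on the left is strictly larger, as we see at their first exchange. Let $Y_i$ be the set of entries that start at a position $\le i$ and end at a position $>i$. Let $X_i$ be the set of entries that do the opposite. Then $|X_i|=|Y_i|$, and every entry in $Y_i$ is larger than every entry in $X_i$.

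An addition puts in a cell of content $i+nv$ exactly when it moves an entry $\ge v$ from $i$ to $i+1$ and an entry $<v$ from $i+1$ to $i$. So $\delta_i(v)$ is the number of entries $\ge v$ in $Y_i$ minus the number of such entries in $X_i$. Hence $|Y_i|=\max_v\delta_i(v)\le1$. For $i\in S$, let $y_i$ and $x_i$ be the values of the entries in $Y_i$ and $X_i$. This proves the first claim, and the next three follow from \eqref{flux}.

Let $i$ be inner. The entry in $Y_{i-1}$ either ends at $i$ or lies in $Y_i$. The entry in $X_{i-1}$ either starts at $i$ or lies in $X_i$. If the first ends at $i$ and the second starts at $i$, then $Y_i$ is empty, contrary to $i\in S$. If the first lies in $Y_i$ and the second starts at $i$, then the entry in $X_i$ must end at $i$, and we have (h). Symmetrically, if the first ends at $i$ and the second lies in $X_i$, we have (v). In the last case, the entry at $i$ ends at $i$ and is passed by both, which gives (b). The three types exclude each other because $x_j<y_j$ for $j\in S$.
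\end{proof}

The letters stand for horizontal, vertical and both. Cells of $\pi/\kappa$ of contents $j-1$ and $j$ form a vertical domino if $j\in M(\kappa)$, and a horizontal one otherwise. So the type of $i$ records which dominoes with residues $i-1,i$ occur.

\begin{Defi}\label{stats}
Let $\chi(p,q)$ be one of the two functions $\ind_{p<q}$ and $\ind_{p>q}$. The first will be used for $K$-$k$-Schur functions and the second for the closed ones. All counts, sums and products below run over one period. For a weak ribbon $\pi/\kappa$, put
\[
d=\ell(\pi)-\ell(\kappa),\quad o=\#\text{openings},\quad \wdt=\#(\mathrm h)+\#(\mathrm b),\quad \hgt=\#(\mathrm v)+\#(\mathrm b),
\]
\begin{align*}
\alpha&=\sum_{i\notin S}\chi(c'_i,c_{i+1})+\sum_{i\text{ of type (v)}}\chi(c'_i,c_i),\\
\beta&=\sum_{i\notin S}\chi(c_i,c'_{i+1})+\sum_{i\text{ of type (h)}}\chi(c_i,c'_i),\qquad m=\hgt+o+\beta-\alpha .
\end{align*}
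For an opening $j$, put $\epsilon_j=\theta_j-\theta'_j$, where
\[
\theta_j=\chi(c_{j-1},c_j)-\chi(c_{j-1},c'_j),\qquad \theta'_j=\chi(c'_{j-1},c_j)-\chi(c'_{j-1},c'_j).
\]
We call $j$ \emph{free} if $\epsilon_j=0$ and \emph{linked} otherwise, and we set
\[
\sgn=(-1)^{\hgt}\prod_{j\text{ linked}}\epsilon_j .
\]
A nonempty weak ribbon is a \emph{$K$-ribbon} if it has exactly one free opening, and a \emph{necklace} if it has none. Finally, $\cor(\kappa)=\sum_{i\in I}\chi(c_i,c_{i+1})$. This is the number of residues of removable cells of $\kappa$ if $\chi=\ind_{p<q}$, and of addable cells if $\chi=\ind_{p>q}$.
\end{Defi}

\begin{example}\label{ex1}
Let $\chi=\ind_{p<q}$. We list the levels with indices $0,\dots,k$.
\begin{itemize}
\item[1.] Let $k=4$, $\kappa=(6,2,1,1)$ and $\pi=(7,3,3,1,1,1)$, the running example of \cite{Ng}. Then $c=(-1,1,-2,-1,-1)$ and $c'=(-2,0,1,-1,-2)$. The residue $4$ is a free opening, $0$ has type (h), $1$ has type (v), $2$ is a closing and $3$ is fixed. This is a $K$-ribbon with $d=3$, $o=\hgt=\alpha=\beta=1$ and $m=2$.
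\item[2.] Let $k=3$, $\kappa=(3,1,1)$ and $\pi=(4,1,1,1)$. Then $c=(0,-1,-2,0)$ and $c'=(1,-2,-1,-1)$. The openings are $1$ and $3$, with $\epsilon_1=0$ and $\epsilon_3=-1$. This is a $K$-ribbon with $d=o=2$, $\hgt=0$ and $\sgn=-1$.
\item[3.] Let $k=3$, $\kappa=(2,1)$ and $\pi=(3,2,1)$. Then $c=(0,-1,0,-2)$ and $c'=(-1,0,-2,0)$. The openings are $0$ and $2$, with $\epsilon_0=\epsilon_2=1$. This is a necklace with $d=o=2$ and $\hgt=0$.
\end{itemize}
\end{example}

\begin{lemm}\label{basic}
Let $\pi/\kappa$ be a weak ribbon, and let $j$ denote an opening.
\begin{itemize}
\item[1.] Both $\theta_j$ and $\theta'_j$ lie in $\{0,1\}$ if $\chi=\ind_{p<q}$, and in $\{0,-1\}$ if $\chi=\ind_{p>q}$. In particular $\epsilon_j\in\{-1,0,1\}$.
\item[2.] A necklace has no fixed residue, and it satisfies $\wdt+\hgt+2o\ge n$.
\item[3.] We have $m\ge0$.
\end{itemize}
\end{lemm}
\begin{proof}
1. This follows from $c'_j<c_j$.

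2. If a nonempty weak ribbon has a fixed residue, then some opening $j$ has $j-1$ fixed. Then $\theta_j=\theta'_j$, so $j$ is free. Hence a necklace has $o$ openings, $o$ closings and $n-2o$ inner residues. Each inner residue contributes at least $1$ to $\wdt+\hgt$.

3. The inner residues contribute at most $\hgt$ to $\alpha-\beta$. For $i\notin S$ we have $c_i\le c'_i$ and $c'_{i+1}\le c_{i+1}$, and the contribution is $\chi(c'_i,c_{i+1})-\chi(c_i,c'_{i+1})\le1$. For $\chi=\ind_{p<q}$ it is at most $0$ when $i+1$ is fixed, so it is positive only if $i+1$ is an opening. For $\chi=\ind_{p>q}$ it is at most $0$ when $i$ is fixed, so it is positive only if $i$ is a closing. In both cases $\alpha-\beta\le\hgt+o$.
\end{proof}

\section{\texorpdfstring{$0$}{0}-Hecke operators and \texorpdfstring{$K$-$k$}{K-k}-Schur functions}\label{hecke}
\begin{Defi}
Let $\mathcal A_k$ be the ring with generators $A_i$, $i\in I$, subject only to $A_iA_j=A_jA_i$ for $i-j\ne\pm1$. The affine $0$-Hecke and nilCoxeter algebras are quotients of it. For a proper subset $B\subset I$, let $d_B$ be the product of the $A_i$, $i\in B$, with $A_{i+1}$ to the left of $A_i$ whenever both occur. Let $i_B$ be the product in the opposite order. Following \cite{Lam06}, put
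\[
\mathbf h_r=\sum_{|B|=r}d_B,\qquad \mathbf e_r=\sum_{|B|=r}i_B,\qquad
H(t)=\sum_{r=0}^k\mathbf h_rt^r,\qquad E(u)=\sum_{r=0}^k\mathbf e_ru^r .
\]

We write $g_\kappa=g^{(k)}_{\mathfrak p(\kappa)}$. These functions form a basis of $\Lambda_{(k)}$, and the top homogeneous component of $g_\kappa$ is $s^{(k)}_{\mathfrak p(\kappa)}$ \cite{LSS,Mo}. Let $\mathcal A_k$ act on $\Lambda_{(k)}$ by
\begin{equation}\label{action}
A_ig_\kappa=\begin{cases}
g_{s_i\kappa}&\text{if }c_i>c_{i+1},\\
-g_\kappa&\text{if }c_i<c_{i+1},\\
0&\text{if }c_i=c_{i+1}.
\end{cases}
\end{equation}
This is the usual $0$-Hecke action on Grassmannian permutations. The Pieri rule of \cite{LSS} and \cite[Theorem 48]{Mo} (see also \cite{Ta}) states that
\begin{equation}\label{pieri}
\mathbf h_r\text{ acts on }\Lambda_{(k)}\text{ as multiplication by }h_r\qquad(1\le r\le k).
\end{equation}
The \emph{closed $K$-$k$-Schur function} is $\widetilde g_\kappa=\sum_{\nu\subseteq\kappa}g_\nu$, where $\nu$ runs over cores.
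\end{Defi}

The next lemma is the standard action of a Demazure operator on a Bruhat interval.

\begin{lemm}\label{closedaction}
We have $A_i\widetilde g_\kappa=\widetilde g_{s_i\kappa}-\widetilde g_\kappa$ if $c_i>c_{i+1}$, and $A_i\widetilde g_\kappa=0$ otherwise.
\end{lemm}
\begin{proof}
For a core $\nu$, let $\nu^-$ and $\nu^+$ be obtained by removing all removable cells, respectively adding all addable cells, of residue $i$. Then $\{\nu^-,\nu^+\}=\{\nu,s_i\nu\}$. Both operations preserve inclusion, so $\nu^-\subseteq\kappa$ if and only if $\nu\subseteq\kappa^+$. By \eqref{action}, $(1+A_i)g_\nu$ is the sum of the $g_\mu$ over the set $\{\nu,s_i\nu\}$ if $\nu=\nu^-$, and it is $0$ otherwise. Therefore
\[
(1+A_i)\widetilde g_\kappa=\sum_{\mu:\ \mu^-\subseteq\kappa}g_\mu=\widetilde g_{\kappa^+}.\qedhere
\]
\end{proof}

From now on, $(F,\chi)$ is either $(g,\ind_{p<q})$ or $(\widetilde g,\ind_{p>q})$. By \eqref{action} and Lemma \ref{closedaction}, in both cases $A_i$ acts on $F_\kappa$ by applying the linear map
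\begin{equation}\label{tau}
\tau:(p,q)\longmapsto \ind_{p>q}\cdot(q,p)-\chi(p,q)\cdot(p,q)
\end{equation}
to the pair $(c_i,c_{i+1})$ and extending periodically.

\section{A generalized Murnaghan-Nakayama rule}\label{gen}
\begin{Defi}
A \emph{connected hook word} of length $r\le k$ is a word $w=b_l\cdots b_1a_1\cdots a_q$ over $I$, with $q\ge1$ and $l+q=r$, whose letters form a cyclic interval and satisfy
\[
b_l>\dots>b_1>a_1\le a_2\le\dots\le a_q
\]
in the order of that interval. Its sign is $(-1)^w=(-1)^{q-1}$, and $A_w$ is the corresponding product of generators.
\end{Defi}

\begin{theo}\label{general}
Let $V$ be an $\mathcal A_k$-module, and let $\mathcal F$ be a linear map from $V$ to symmetric functions such that $h_r\mathcal F(v)=\mathcal F(\mathbf h_rv)$ for $1\le r\le k$ and $v\in V$. Then for $1\le r\le k$,
\[
p_r\,\mathcal F(v)=\sum_w(-1)^w\mathcal F(A_wv),
\]
where $w$ runs over the connected hook words of length $r$.
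\end{theo}
\begin{proof}
By Newton's identity, $p_r\mathcal F(v)=\mathcal F(\mathbf p_rv)$, where $\mathbf p_r$ is the coefficient of $t^r$ in $tH'(t)H(t)^{-1}$. We show that $\mathbf p_r=\sum_w(-1)^wA_w$. The ring $\mathcal A_k$ is graded by the number of occurrences of each letter, and a monomial of degree $r\le k$ misses some letter. By rotational symmetry it is enough to prove the identity after setting $A_0=0$.

Then $H(t)=H_k$, where $H_j=(1+tA_j)\cdots(1+tA_1)$. The series $P_j=tH'_jH_j^{-1}$ satisfy $P_0=0$ and
\[
P_j=tA_j(1+tA_j)^{-1}+(1+tA_j)P_{j-1}(1+tA_j)^{-1}.
\]
We claim that $P_j$ is the sum of $(-1)^wt^{|w|}A_w$ over the connected hook words, of any length, in the letters $1<\dots<j$. The first term gives the words $j\cdots j$. In the second term, a word of $P_{j-1}$ without the letter $j-1$ commutes with $A_j$ and is unchanged. A word containing $j-1$ receives at most one $j$ on the left and any number $s\ge0$ of letters $j$ on the right, with sign $(-1)^s$. Every connected hook word in $1,\dots,j$ arises exactly once in this way, and the claim follows by induction.
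\end{proof}

\begin{rema}
The families of \cite[Theorem 8.1]{Ng} are built from a representation $\varphi$ and a compatible weight $\psi$. To fit them into Theorem \ref{general}, twist $\varphi$ by $\psi$ and let $\mathcal F$ vanish on the non-Grassmannian elements, which the proof there also treats as spanning a submodule. We need neither the Pieri rule for $e_r$ nor the assumption that $\psi$ depends only on the length and the endpoints of a word. By \eqref{pieri}, the theorem applies to $g_\kappa$ and $\widetilde g_\kappa$. Many words can still lead to the same core, and the next two sections evaluate their total.
\end{rema}

\section{The product of the two Pieri operators}\label{prod}
\begin{Defi}
The \emph{weight} of a weak ribbon $\pi/\kappa$ is
\begin{equation}\label{W}
W_{\pi/\kappa}(t,u)=t^{\wdt}u^{\hgt}(1-t)^\alpha(1-u)^\beta\prod_{j\text{ opening}}\bigl(t+u-(1+\epsilon_j)tu\bigr).
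\end{equation}
\end{Defi}

\begin{theo}\label{product}
For every core $\kappa$,
\begin{equation}\label{HE}
H(t)E(u)F_\kappa\equiv\sum_{\pi/\kappa\text{ weak ribbon}}W_{\pi/\kappa}(t,u)F_\pi \pmod{(t^n,u^n)}.
\end{equation}
For $F=g$ the two sides are equal. Moreover, every weak ribbon satisfies $d=\wdt+\hgt+o$.
\end{theo}
\begin{proof}
\emph{Step 1: one row.} Let $R_t(p,q;p',q')$ be the coefficient of $(p',q')$ in $(1+t\tau)(p,q)$. By \eqref{tau}, a pair $(p,q)$ is either \emph{kept}, with weight $(1-t)^{\chi(p,q)}$, or, if $p>q$, \emph{exchanged}, with weight $t$. For periodic sequences $c,z,c'$, put
\[
\widehat E(c,z)=\sum_x\prod_{i\in I}R_u(c_i,x_i;x_{i-1},z_{i+1}),\qquad
\widehat H(z,c')=\sum_y\prod_{i\in I}R_t(y_{i-1},z_{i+1};c'_i,y_i),
\]
where $x$ and $y$ run over periodic sequences.

Let $z$ be the level sequence of a core $\nu$, and consider a nonzero term of $\widehat H(z,c')$. An exchange at $i$ gives $y_i=y_{i-1}$, so by periodicity the pair at some $j$ is kept. Then $y_j=z_{j+1}$ and $y_{j+k}=c'_{j+n}$. The factors $i=j+1,\dots,j+k$, in this order, describe operations at the positions $(i,i+1)$ that turn $z$ into $c'$. Thus $c'$ is the level sequence of a core $\pi\succeq\nu$, and each exchange is an addition.

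Now expand each factor $1+t\tau$, and let $B\subseteq I$ be the set of indices where $t\tau$ is chosen. If $B\ne I$, read the factors as above, starting from some $j\notin B$. This shows that the terms belonging to $B$ add up to the coefficient of $F_\pi$ in $t^{|B|}d_BF_\nu$. The terms with $B=I$ are multiples of $t^n$. For $\chi=\ind_{p<q}$ they vanish, because $\tau$ then forces $y_{i-1}\le y_i$ for all $i$, contrary to periodicity.

The same argument applies to $\widehat E$, with the factors read in decreasing order and with $i_B$ in place of $d_B$. For $\chi=\ind_{p<q}$, the choice $B=I$ would force $x_{i-1}\le x_i$ for all $i$. It therefore suffices to compute $Z=\sum_z\widehat E(c,z)\widehat H(z,c')$, and we know that $Z=0$ unless $\kappa\preceq\pi$.

\emph{Step 2: the auxiliary sequences.} In a nonzero term of $Z$ we have the equalities of multisets $\{c_i,x_i\}=\{x_{i-1},z_{i+1}\}$ and $\{y_{i-1},z_{i+1}\}=\{c'_i,y_i\}$. Hence $\ind_{v\le y_i}-\ind_{v\le x_i}$ satisfies the recursion \eqref{flux}. Like $\delta_i(v)$, it vanishes for fixed $v$ and large $i$. So
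\[
\delta_i(v)=\ind_{v\le y_i}-\ind_{v\le x_i}.
\]
It follows that $\pi/\kappa$ is a weak ribbon. For $i\in S$, the numbers $x_i,y_i$ are those of Lemma \ref{structure}. For $i\notin S$ we have $x_i=y_i$, and this common value remains to be summed over.

\emph{Step 3: the local weights.} Let $\pi/\kappa$ be any weak ribbon. The variable $z_{i+1}$ occurs only in the two factors with index $i$. Eliminating it leaves four possibilities:
\[
\begin{array}{c|c|l|l}
R_u&R_t&\text{conditions}&\text{weight}\\ \hline
\text{kept}&\text{kept}&(x_{i-1},y_{i-1})=(c_i,c'_i),\ \ x_i=y_i&f_i(x_i)\\
\text{kept}&\text{exchanged}&c_i=x_{i-1},\ \ c'_i=x_i<y_i=y_{i-1}&t(1-u)^{\chi(c_i,c'_i)}\\
\text{exchanged}&\text{kept}&c'_i=y_{i-1},\ \ x_{i-1}=x_i<y_i=c_i&u(1-t)^{\chi(c'_i,c_i)}\\
\text{exchanged}&\text{exchanged}&x_{i-1}=x_i<c_i=c'_i<y_i=y_{i-1}&tu
\end{array}
\]
Here $f_i(x)=(1-t)^{\chi(c'_i,x)}(1-u)^{\chi(c_i,x)}$. Compare this table with Lemma \ref{structure}.
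\begin{itemize}
\item An inner $i$ of type (h), (v) or (b) uses the second, third or fourth line, respectively.
\item A closing $i$ uses the first line, whose conditions hold automatically.
\item A fixed $i$ uses the first line, which forces $x_{i-1}=c_i$.
\item An opening $j$ uses either the second line with $x_{j-1}=c_j$, or the third line with $x_{j-1}=c'_j$.
\end{itemize}
In particular, the number of exchanges in every term is $\wdt+\hgt+o$. By Step 1 this number is $d$.

The inner residues give the factors $t^{\wdt}u^{\hgt}$ and the second sums in $\alpha$ and $\beta$. The sums over the variables $x_i$, $i\notin S$, are independent of one another. If $i+1$ is fixed, the sum over $x_i$ gives
\[
f_i(c_{i+1})=(1-t)^{\chi(c'_i,c_{i+1})}(1-u)^{\chi(c_i,c'_{i+1})}.
\]
If $j=i+1$ is an opening, the sum over $x_i$, including the weight at $j$, gives
\begin{multline*}
t(1-u)^{\chi(c_j,c'_j)}f_i(c_j)+u(1-t)^{\chi(c'_j,c_j)}f_i(c'_j)\\
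=(1-t)^{\chi(c'_i,c_{i+1})}(1-u)^{\chi(c_i,c'_{i+1})}\bigl(t(1-u)^{e}+u(1-t)^{e'}\bigr),
\end{multline*}
where $e=\chi(c_j,c'_j)+\theta_j$ and $e'=\chi(c'_j,c_j)-\theta'_j$. Since $c'_j<c_j$, Lemma \ref{basic}.1 shows that $e,e'\in\{0,1\}$, and $e+e'=1+\epsilon_j$. So the last factor is $t+u-(1+\epsilon_j)tu$. Multiplying all contributions, we obtain $Z=W_{\pi/\kappa}(t,u)$.
\end{proof}

\section{Murnaghan-Nakayama rule for \texorpdfstring{$K$-$k$}{K-k}-Schur functions and closed \texorpdfstring{$K$-$k$}{K-k}-Schur functions}\label{MNK}
\begin{Defi}
Put $\bar t=-t/(1-t)$, so that $t+\bar t=t\bar t$ and $1-\bar t=1/(1-t)$. For a weak ribbon, define
\[
\omega_{\pi/\kappa}=W_{\pi/\kappa}(t,\bar t),\qquad
\rho_{\pi/\kappa}=t\,\frac{\partial W_{\pi/\kappa}}{\partial t}(t,u)\Big|_{u=\bar t}.
\]
\end{Defi}

\begin{lemm}\label{values}
The series $\omega$ and $\rho$ vanish for weak ribbons with two or more free openings. Their other values are as follows.
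\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
\pi/\kappa&\omega_{\pi/\kappa}&\rho_{\pi/\kappa}\\ \hline
\text{empty}&1&-\cor(\kappa)\dfrac{t}{1-t}\\
K\text{-ribbon}&0&\sgn\cdot\dfrac{t^{d+o-1}}{(1-t)^m}\\
\text{necklace}&\sgn\cdot\dfrac{t^{d+o}}{(1-t)^m}&\ \sgn\cdot\dfrac{t^{d+o-1}}{(1-t)^m}\Bigl(\sum_j\epsilon_j+(\wdt+o)t-\dfrac{\alpha t^2}{1-t}\Bigr)
\end{array}
\]
For a necklace, $d+o\ge k+1$.
\end{lemm}
\begin{proof}
For the empty ribbon, $W=((1-t)(1-u))^{\cor(\kappa)}$, which gives the first line. In general, let $J_j=t+u-(1+\epsilon_j)tu$. At $u=\bar t$ we have
\[
J_j=\frac{\epsilon_jt^2}{1-t},\qquad t\frac{\partial J_j}{\partial t}=\frac{t(1+\epsilon_jt)}{1-t},\qquad
t^{\wdt}u^{\hgt}(1-t)^\alpha(1-u)^\beta=\frac{(-1)^{\hgt}\,t^{\wdt+\hgt}}{(1-t)^{\hgt+\beta-\alpha}} .
\]
So $J_j$ vanishes exactly when $j$ is free. If there are two free openings, then $W$ and its derivative vanish. If there is one, then $W$ vanishes, and the only surviving term of the derivative is the one in which that factor is differentiated. Using $d=\wdt+\hgt+o$, we get the second line. For a necklace, multiplying the factors gives $\omega$, and logarithmic differentiation gives
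\[
\frac{\rho}{\omega}=\wdt-\frac{\alpha t}{1-t}+\sum_j\Bigl(\frac{\epsilon_j}{t}+1\Bigr).
\]
The last assertion is Lemma \ref{basic}.2.
\end{proof}

\begin{theo}\label{MN}
Let $(F,\chi)$ be $(g,\ind_{p<q})$ or $(\widetilde g,\ind_{p>q})$. For every core $\kappa$ and $1\le r\le k$,
\begin{equation}\label{mn}
\begin{split}
p_rF_\kappa=-\cor(\kappa)F_\kappa
&+\sum_{\substack{\pi/\kappa\ K\text{-ribbon}\\ d+o-1\le r}}\sgn\cdot\binom{r-d-o+m}{r-d-o+1}F_\pi\\
&+\ind_{r=k}\sum_{\substack{\pi/\kappa\text{ necklace}\\ d+o=k+1}}\sgn\cdot\Bigl(\sum_{j\text{ opening}}\epsilon_j\Bigr)F_\pi ,
\end{split}
\end{equation}
where $\binom{-1}{0}=1$. Each core $\pi$ occurs at most once. The binomial coefficient is nonnegative, and it is zero only if $m=0$ and $r>d+o-1$.
\end{theo}
\begin{proof}
Put $u=\bar t$ in \eqref{HE}. By Lemma \ref{values}, the $\omega$ of every nonempty weak ribbon is divisible by $t^n$. Hence
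\begin{equation}\label{inverse}
H(t)E(\bar t)\equiv1\pmod{t^n}
\end{equation}
as operators on $\Lambda_{(k)}$. By \eqref{pieri} and Newton's identity,
\[
\sum_{r=1}^kt^rp_rF_\kappa\equiv tH'(t)H(t)^{-1}F_\kappa\equiv tH'(t)E(\bar t)F_\kappa\equiv\sum_\pi\rho_{\pi/\kappa}F_\pi\pmod{t^n}.
\]
For the last step, apply $t\,\partial/\partial t$ to \eqref{HE}, which preserves the ideal $(t^n,u^n)$, and then put $u=\bar t$.

Now take the coefficient of $t^r$ in Lemma \ref{values}. For a $K$-ribbon, use that the coefficient of $t^q$ in $(1-t)^{-m}$ is $\binom{q+m-1}{q}$, with $q=r-d-o+1$. For a necklace, $d+o-1\ge k$, so only the leading term can contribute, and only when $r=k=d+o-1$. The last assertion follows from $m\ge0$ (Lemma \ref{basic}.3).
\end{proof}

\begin{example}\label{ex2}
We pass to $k$-bounded partitions in the three cases of Example \ref{ex1}.
\begin{itemize}
\item[1.] The coefficient of $g^{(4)}_{(4,2,2,1,1,1)}$ in $p_4g^{(4)}_{(4,2,1,1)}$ is $-\binom21=-2$.
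\item[2.] The coefficient of $g^{(3)}_{(3,1,1,1)}$ in $p_3g^{(3)}_{(2,1,1)}$ is $-1$, although the height is $0$.
\item[3.] The coefficient of $g^{(3)}_{(2,2,1)}$ in $p_3g^{(3)}_{(2,1)}$ is $\epsilon_0+\epsilon_2=2$.
\end{itemize}
For $k=2$, the two bases give
\begin{align*}
p_2g^{(2)}_{(1)}&=g^{(2)}_{(2,1)}-g^{(2)}_{(1,1,1)}+2g^{(2)}_{(1,1)}-g^{(2)}_{(1)},\\
p_2\widetilde g^{(2)}_{(1)}&=\widetilde g^{(2)}_{(2,1)}-\widetilde g^{(2)}_{(1,1,1)}+\widetilde g^{(2)}_{(2)}+\widetilde g^{(2)}_{(1,1)}-2\widetilde g^{(2)}_{(1)} .
\end{align*}
\end{example}

\begin{rema}\label{correction}
By \eqref{inverse}, $\mathbf e_b$ acts as multiplication by
\[
g_{(1^b)}=\sum_{j=1}^b\binom{b-1}{j-1}e_j\qquad(1\le b\le k),
\]
in agreement with Morse's column Pieri rule \cite{Mo}. So Theorem \ref{product} gives every coefficient of $h_a\,g_{(1^b)}F_\kappa$ for $a,b\le k$.

In \cite{Ng}, the operator $\mathbf e_b$ is identified with multiplication by $e_b$. As a result, \cite[Corollaries 9.2 and 9.6]{Ng} describe multiplication by $\sum_{j=0}^{r-1}(-1)^j(r-j)h_{r-j}g_{(1^j)}$. This function is $p_r$ for $r\le2$, but it is $p_3+h_1^2$ for $r=3$. For instance, if $k\ge3$, then
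\[
p_3=g_{(3)}-g_{(2,1)}+g_{(1,1,1)}+g_{(2)}-2g_{(1,1)}+g_{(1)}.
\]
Those corollaries give $g_{(1)}$ the coefficient $0$, since none of their words of length $3$ uses only one letter. The $k$-Schur case of \cite{Ng} is not affected, and neither are the proofs in \cite{HT}.
\end{rema}

\section{Murnaghan-Nakayama rule for all power sums}\label{large}
For $r>k$, the function $p_r$ is $rh_r$ plus a polynomial in $h_1,\dots,h_{r-1}$. Hence $p_rf\notin\Lambda_{(k)}$ for every nonzero $f\in\Lambda_{(k)}$, and one has to project.

\begin{Defi}
Let $p^{(k)}_r$ be the image of $p_r$ under the ring homomorphism onto $\Lambda_{(k)}$ that fixes $h_1,\dots,h_k$ and sends $h_j$ to $0$ for $j>k$. Then $p^{(k)}_r=p_r$ for $r\le k$, and the image of $p_rg_\kappa$ is $p_r^{(k)}g_\kappa$. In this section $\chi=\ind_{p<q}$.
\end{Defi}

The next rule stacks necklaces, much as the cylindric rules of \cite{KoP,AK} stack ribbons that wind around the cylinder.

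\begin{theo}\label{allr}
For every core $\kappa$,
\[
\sum_{r\ge1}t^r\,p^{(k)}_rg_\kappa=\sum(-1)^q\,\omega_{\nu^1/\nu^0}\cdots\omega_{\nu^q/\nu^{q-1}}\,\rho_{\pi/\nu^q}\;g_\pi ,
\]
with $\omega$ and $\rho$ as in Lemma \ref{values}. The sum runs over $q\ge0$ and cores $\kappa=\nu^0,\nu^1,\dots,\nu^q,\pi$ such that each $\nu^a/\nu^{a-1}$ is a necklace and $\pi/\nu^q$ is empty, a $K$-ribbon or a necklace. Only $q\le(r-1)/(k+1)$ contributes to the coefficient of $t^r$.

In particular, suppose that $\kappa\subseteq\pi$ and that two consecutive residues are missing from $\pi/\kappa$. Then for every $r\ge1$, the coefficient of $g_\pi$ in $p_r^{(k)}g_\kappa$ is given by the first line of \eqref{mn}.
\end{theo}
\begin{proof}
For $F=g$, formula \eqref{HE} is an equality. Hence $H(t)E(\bar t)=1+Q$, where $Qg_\nu=\sum\omega_{\nu'/\nu}g_{\nu'}$ and the sum is over necklaces $\nu'/\nu$. Likewise $tH'(t)E(\bar t)g_\nu=\sum_\pi\rho_{\pi/\nu}g_\pi$. By \eqref{pieri}, multiplication by $\sum_rp_r^{(k)}t^r$ is the operator
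\[
tH'(t)H(t)^{-1}=tH'(t)E(\bar t)\,(1+Q)^{-1}=\sum_{q\ge0}(-1)^q\,tH'(t)E(\bar t)\,Q^q .
\]
This is the stated formula. The bound on $q$ holds because $Q$ is divisible by $t^{k+1}$ and each $\rho$ is divisible by $t$. If $\pi/\kappa$ misses two consecutive residues, then so does every skew shape inside it. By Lemma \ref{basic}.2, none of these shapes is a necklace, so only $q=0$ remains.
\end{proof}

The restriction in the last statement cannot simply be dropped.

\begin{prop}\label{limit}
Let $k=2$, $a\ge1$ and $b\ge0$. The coefficient of $g^{(2)}_{(2^b,1^{2a})}$ in $p^{(2)}_{2a+2b}$ is $-\frac{a+b}{a}$ times the coefficient of $z^b$ in $(1+z+z^2)^{-a}$.
\end{prop}
\begin{proof}
This is a top-degree coefficient, so it can be computed with $2$-Schur functions. The $k$-rectangle property \cite{LM07} gives $s^{(2)}_{(2^b,1^{2a})}=h_2^be_2^a$. We have
\[
(1+h_1t+h_2t^2)(1-h_1t+h_2t^2)=1+(h_2-e_2)t^2+h_2^2t^4 .
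\]
Taking logarithms and putting $z=t^2$, we get
\[
\sum_{q\ge1}p^{(2)}_{2q}\frac{z^q}{q}=\log(1+h_2z+h_2^2z^2)-\sum_{a\ge1}\frac{e_2^az^a}{a\,(1+h_2z+h_2^2z^2)^a}.
\]
Now compare the coefficients of $h_2^be_2^a$.
\end{proof}

For $b=1$ this coefficient is $a+1$, whereas for $r\le k$ all top-degree coefficients are $0$ or $\pm1$ (Corollary \ref{kschur}). For $a=2$ and $b=0$ it is $-1$, although the corresponding core $(2,2,1,1)$ contains a $2\times2$ square.

\section{Murnaghan-Nakayama rule for \texorpdfstring{$k$}{k}-Schur functions and for large \texorpdfstring{$k$}{k}}\label{special}
The top-degree part of Theorem \ref{MN} is the rule of Bandlow, Schilling and Zabrocki, in the following form.

\begin{coro}[{\cite[Theorem 1.2]{BSZ}}]\label{kschur}
For $1\le r\le k$,
\[
p_r\,s^{(k)}_{\mathfrak p(\kappa)}=\sum_\pi(-1)^{\hgt}s^{(k)}_{\mathfrak p(\pi)},
\]
where $\pi/\kappa$ runs over the weak ribbons with $d=r$ and $o=1$.
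\end{coro}
\begin{proof}
Keep the terms of \eqref{mn} with $d=r$. In both sums this forces $o=1$. A $K$-ribbon then has coefficient $(-1)^{\hgt}$, and a necklace has coefficient $(-1)^{\hgt}\epsilon_j^2=(-1)^{\hgt}$. Conversely, a weak ribbon with $d=r$ and $o=1$ is a $K$-ribbon or a necklace. In the second case $d+o\ge k+1$ gives $r=k$, so it does occur in \eqref{mn}.
\end{proof}

\begin{rema}
Fix $\lambda$ and $r$, and let $k$ be large. Every partition in \eqref{mn} is then its own core, and the $K$-$k$-Schur functions involved are dual stable Grothendieck functions \cite[Corollary 2.9]{BMS}. The relevant levels take only the values $0$ and $-1$. The openings correspond to the edge-connected components of the skew shape. An opening is linked exactly when its component touches the preceding one at a corner, and then $\epsilon_j=1$. There are no necklaces. So the $K$-ribbons are the corner-connected broken ribbons of \cite{HT}, and Theorem \ref{MN} for $F=g$ becomes \cite[Theorem 2.1]{HT}, where $o$ and $m$ are called $c$ and $B$.
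\end{rema}

\end{document}
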